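\documentclass[10pt]{article}

\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PC}{\mathbb{P}_{\mathcal{C}_N}}
\newcommand{\PH}{\mathbb{P}_{\mathbb{H}}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}

\title{A short proof of rationality for nested arches in critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the completely packed $O(1)$ loop model, the interfaces of critical bond percolation join the boundary points in pairs. Akyazi-Zavadski, Berestycki and Chhita recently proved that the probability of $k$ nested arches on the semi-infinite cylinder of circumference $2N$ is a rational function of $N$ for $N>k$, and hence that the half-plane probability is rational.

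We give a short proof of both theorems. It starts from the same lattice-path formula of Fonseca and Zinn-Justin, but needs no dimer model, no inverse Kasteleyn matrix and no computer algebra. We write down a basis in which the path count factorises, and the dependence on $N$ then telescopes. The only hypergeometric identity used is the Pfaff--Saalsch\"utz sum.

The proof also covers $N=k$ and gives the denominator of the rational function. A separate short argument shows that the half-plane probability is dyadic.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and motivation}
The interfaces of critical bond percolation on the square lattice form the completely packed $O(1)$ loop model. In a domain with boundary they induce a random pairing of the boundary points, whose law has unexpectedly simple arithmetic. Exact formulae for small events were conjectured in \cite{Zub04,MNGB04}. Romik \cite[Conjectures 1.3 and 1.12]{Rom14} then predicted that any prescribed matching of $2k$ consecutive points has a probability which is a rational function of the circumference on the cylinder, and a dyadic rational in the half-plane.

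For nested arches, Fonseca and Zinn-Justin \cite{FZJ09} wrote the cylinder probability as a ratio of two counts of non-intersecting lattice paths, or equivalently of totally symmetric self-complementary plane partitions (TSSCPPs). From this starting point, Akyazi-Zavadski, Berestycki and Chhita \cite{ABC26} proved rationality for every number of arches. They pass to a dimer model and express the probability as a Pfaffian of inverse Kasteleyn entries, for which Ayyer and Chhita \cite{AC21} had found multiple-sum formulae. They simplify these formulae in two stages and evaluate the remaining sum with the algorithms of Zeilberger and Gosper. They also report that Romik has solved the general conjectures \cite[Remark 1.5]{ABC26}. To our knowledge that solution has not appeared, and we have not seen it.

The purpose of this paper is to obtain the theorems of \cite{ABC26} directly from the lattice paths, by an argument that can be checked by hand.

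\subsection{Main results}
Let $\mathcal C_N$ be the semi-infinite cylinder of circumference $2N$ and $\mathbb H$ the upper half-plane. Let $F_k$ be the event that the boundary points $i$ and $2k+1-i$ are paired for every $1\le i\le k$. The first result is \cite[Theorem 1.1]{ABC26}.

\begin{theorem}\label{thm:half}
We have $\PH(F_k)\in\mathbb Q$ for all $k\ge1$.
\end{theorem}

It follows from a statement on the cylinder, which contains \cite[Theorem 1.2]{ABC26}. Put $h_0=1$ and
\begin{equation}\label{eq:h}
 h_m(N)=\frac{1}{(\hf+N)_m(\hf-N)_m}=\prod_{j=1}^m\frac{4}{(2j-1)^2-4N^2},\qquad m\ge1 .
\end{equation}

\begin{theorem}\label{thm:cyl}
Let $k\ge1$. There are rational numbers $c_{k,S}$, indexed by the subsets $S\subseteq\{1,\dots,k\}$, such that
\begin{equation}\label{eq:main}
 \PC(F_k)=R_k(N):=\sum_{S}c_{k,S}\prod_{m\in S}h_m(N)\qquad\text{for all }N\ge k .
\end{equation}
In particular, $R_k\in\mathbb Q(N)$.
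\end{theorem}

The proof has three steps. The path count is a sum of minors, so it is determined by one linear form and one skew form on a space of polynomials. We first construct a basis in which all values of these forms are explicit signs. In that basis the probability becomes a fixed linear function of a product of $N$ factors, in an exterior algebra with $2k$ generators. Finally, the dependence of this product on $N$ telescopes.

Besides the formula of \cite{FZJ09} and the convergence of the cylinder to the half-plane, both of which are also used in \cite{ABC26}, we quote only the Lindstr\"om--Gessel--Viennot lemma and the Pfaff--Saalsch\"utz sum. Not even the product formula for the number of TSSCPPs is needed for Theorems \ref{thm:half} and \ref{thm:cyl}.

Several of the ideas have earlier sources. Lemma \ref{lem:exp} is the Pfaffian formula for sums of minors of Okada \cite{Oka89} and Stembridge \cite{Ste90}, written in an exterior algebra. Attacking this particular skew form by a triangular change of basis goes back to Andrews \cite{And94}. The coefficients of our polynomials $q_n$ are, up to sign, the numbers $p(n-1,\cdot\,,0)$ of \cite{AC21}, and our sum $W_N$ corresponds to the sum $H_N$ of \cite{ABC26}. The simplification comes from expanding $q_n$ in certain algebraic series $f_m$, an expansion that we derived from Bailey's cubic transformation \cite{Bai28}. Orthogonality then holds term by term for a parity reason, and $W_N$ telescopes term by term.

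Formula \eqref{eq:main} says more than rationality. It shows that
\begin{equation}\label{eq:denominator}
 R_k(N)=\frac{Q_k(N)}{\prod_{j=1}^k\bigl(4N^2-(2j-1)^2\bigr)^{k+1-j}}
\end{equation}
for an even polynomial $Q_k$ of degree at most $k(k+1)$. Since it holds at $N=k$, it also proves \cite[Conjecture 1.3]{ABC26}; see Remark \ref{rem:examples}. With a little more work it gives the following supplement.

\begin{theorem}\label{thm:dyadic}
The numbers $c_{k,S}$ lie in $\mathbb Z[1/2]$. Hence so do $\PH(F_k)$ and the coefficients of $Q_k$.
\end{theorem}

We do not treat other submatchings, nor the exact power of $2$ predicted in \cite[Conjecture 1.4]{ABC26}.

Section \ref{sec:prelim} recalls the model and the path formula. Sections \ref{sec:basis}, \ref{sec:product} and \ref{sec:telescope} carry out the three steps above. Section \ref{sec:dyadic}, on which nothing else depends, proves Theorem \ref{thm:dyadic}.

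\subsection*{Notations and conventions}
We write $(a)_m=a(a+1)\cdots(a+m-1)$, and $[x^r]\varphi$ for the coefficient of $x^r$ in $\varphi$. Throughout,
\[
 u=x(1+x),
\]
so a power series in $u$ is also a power series in $x$, with the same order of vanishing at $0$. Exterior products are written by juxtaposition, and $\prod$ orders its factors by increasing index from left to right. Linear forms multiply according to $(v_1\cdots v_j)(\varphi_1,\dots,\varphi_j)=\det\bigl(v_a(\varphi_b)\bigr)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The $O(1)$ loop model}
Divide $\mathcal C_N$ or $\mathbb H$ into unit squares. There are two ways to join the four side midpoints of a square by two disjoint arcs. Choose one uniformly and independently in each square. Almost surely the resulting curves are all finite, and so they pair the midpoints of the boundary edges, which we number consecutively. The law of this pairing on $\mathcal C_N$ is invariant under rotation. By \cite[Lemma 1.17]{Rom14},
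\begin{equation}\label{eq:limit}
 \PH(F_k)=\lim_{N\to\infty}\PC(F_k).
\end{equation}

\subsection{The Fonseca--Zinn-Justin correspondence}
For $0\le i<N$, consider a path that starts at $(i,2i)$ and takes $i$ steps, each equal to $(1,0)$ or $(0,-1)$. It ends at a point $(r_i,r_i)$ with $i\le r_i\le 2i$, and we call $r_i$ its \emph{endpoint}. The path is \emph{horizontal} if $r_i=2i$. Let $\mathcal T_N$ be the set of families of $N$ such paths with no common vertices. These families encode the TSSCPPs of order $N$. The set $\mathcal T_N$ is nonempty, since all paths may be horizontal.

Disjoint paths keep their order, so $r_0<\dots<r_{N-1}$. There are $\binom{i}{r-i}=[x^r]u^i$ paths from $(i,2i)$ to $(r,r)$. By the Lindstr\"om--Gessel--Viennot lemma \cite{Lin73,GV85}, the number of families with given endpoints is
\begin{equation}\label{eq:LGV}
 \det\bigl([x^{r_j}]u^i\bigr)_{0\le i,j<N}.
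\end{equation}

The next result is from \cite[Sections 2.3 and 4]{FZJ09}. We use it in the same form as \cite[Theorem 2.6]{ABC26}.

\begin{theorem}[Fonseca--Zinn-Justin]\label{thm:FZJ}
If $N>k\ge1$, then $\PC(F_k)$ is the proportion of families in $\mathcal T_N$ whose paths $0,1,\dots,k$ are horizontal.
\end{theorem}

\begin{corollary}\label{cor:holes}
If $N\ge k\ge1$, then $\PC(F_k)$ is the proportion of families in $\mathcal T_N$ with no endpoint in $\{1,3,\dots,2k-1\}$.
\end{corollary}

\begin{proof}
We have $r_0=0$, and $r_{i-1}=2i-2$ forces $r_i\in\{2i-1,2i\}$. So a family avoids $\{1,3,\dots,2k-1\}$ exactly when all its paths with index $i\le k$ are horizontal. This settles $N>k$. For $N=k\ge2$, the events $F_k$ and $F_{k-1}$ each specify a single pairing, and the two pairings differ by a rotation. We may therefore apply Theorem \ref{thm:FZJ} to $F_{k-1}$. For $N=k=1$ both quantities equal $1$.
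\end{proof}

\subsection{Sums of minors}
\begin{lemma}\label{lem:exp}
If $v_1,\dots,v_j$ have degree one in an exterior algebra over $\mathbb Q$, then
\[
 \prod_{a}(1+v_a)=\Bigl(1+\sum_a v_a\Bigr)\exp\Bigl(\sum_{a<b}v_av_b\Bigr).
\]
\end{lemma}

\begin{proof}
For $v,w$ of degree one, $(1+v)(1+w)=(1+v+w)(1+vw)=(1+v+w)\exp(vw)$. Elements of even degree are central, so the claim follows by induction, with $v=v_1+\dots+v_{j-1}$ and $w=v_j$.
\end{proof}

Let $U_N\subset\mathbb Q[x]$ be the span of $1,u,\dots,u^{N-1}$. Set $\xi_r(\varphi)=[x^r]\varphi$. We regard $\xi_r$ as an element of $U_N^*$, where it vanishes for $r>2N-2$. For $X\in\bigwedge U_N^*$, let $\tp(X)$ be the value at $(1,u,\dots,u^{N-1})$ of the degree-$N$ component of $X$. The determinant \eqref{eq:LGV} is $\tp(\xi_{r_0}\cdots\xi_{r_{N-1}})$. Hence
\begin{equation}\label{eq:Sigma}
 |\mathcal T_N|=\tp(\Sigma),\qquad\text{where}\quad \Sigma=\prod_{r\ge0}(1+\xi_r).
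\end{equation}
By Lemma \ref{lem:exp},
\begin{equation}\label{eq:lambda-omega}
 \Sigma=(1+\lambda)\exp(\omega),\qquad \lambda=\sum_r\xi_r,\qquad \omega=\sum_{r<s}\xi_r\xi_s .
\end{equation}
The forms $\lambda$ and $\omega$ make sense on all of $\mathbb Q[x]$, and $\lambda$ is evaluation at $x=1$, that is, at $u=2$. For polynomials $\varphi,\psi$ we have
\begin{equation}\label{eq:omega}
 \omega(1,\varphi)=\lambda(\varphi)-\xi_0(\varphi),\qquad
 \omega\bigl(\varphi,(x-1)\psi\bigr)=[x^0]\,\varphi(x)\,(1+x^{-1})\,\psi(x^{-1}).
\end{equation}
The first formula is immediate. For the second, note that the coefficients of $(x-1)\psi$ in degrees above $r$ sum to $[x^r]\psi$, while those in degrees below $r$ sum to $-[x^{r-1}]\psi$.

\section{Construction of an adapted basis}\label{sec:basis}
For $m\ge0$, define the power series
\begin{equation}\label{eq:g}
 g_m=\frac{(\hf)_{3m}}{4^m\,m!}\Bigl(1-\frac u2\Bigr)u^{2m}(1+u)^{-3m-1/2},
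\end{equation}
and put $f_0=(1-g_0)/u$ and $f_m=-g_m/u$ for $m\ge1$. Then $f_m\in\mathbb Q[[u]]$, and $f_m=O(u^{2m-1})$ for $m\ge1$. Let $q_0=0$. For $n\ge1$, let $q_n$ be the polynomial in $u$ of degree less than $2n$ such that
\begin{equation}\label{eq:q}
 q_n\equiv\sum_{m\ge0}h_m(n)f_m \pmod{u^{2n}}.
\end{equation}
For example, $q_1=1$, $q_2=1-\hf u$ and $q_3=1-\frac47u+\frac27u^2$. Finally, let $\delta_n=q_{n+1}-q_n$. The aim of this section is to factorise $\Sigma$ as follows.

\begin{proposition}\label{prop:basis}
The polynomials $\delta_0,\dots,\delta_{N-1}$ form a basis of $U_N$. If $\eta_0,\dots,\eta_{N-1}$ is the dual basis, then
\[
 \Sigma=\prod_{n=0}^{N-1}\bigl(1+(-1)^n\eta_n\bigr).
\]
\end{proposition}

We need two lemmas. The first uses the Pfaff--Saalsch\"utz sum \cite[Theorem 2.2.6]{AAR99}: if $j\ge0$ is an integer, $C,D\notin\mathbb Z$ and $C+D=A+B-j+1$, then
\begin{equation}\label{eq:PS}
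 \sum_{m=0}^j\frac{(A)_m(B)_m(-j)_m}{m!\,(C)_m(D)_m}=\frac{(C-A)_j(D-A)_j}{(C)_j(D)_j}.
\end{equation}

\begin{lemma}\label{lem:degree}
For $n\ge1$, the polynomial $q_n$ has constant term $1$ and degree exactly $n-1$ in $u$.
\end{lemma}

\begin{proof}
Let $G_m=u^{2m}(1+u)^{1/2-3m}$. Differentiating in $u$, and expanding by the binomial theorem, we find
\[
 3uG_m'-G_m=(6m-1)\Bigl(1-\frac u2\Bigr)u^{2m}(1+u)^{-3m-1/2},\qquad
 [u^c]G_m=\binom{1/2}{c}\frac{(c-\hf)_m(-c)_{2m}}{(-\hf)_{3m}} .
\]
Since $(6m-1)(-\hf)_{3m}=-(\hf)_{3m}$ and $(-c)_{2m}=4^m(-\tfrac c2)_m(\tfrac{1-c}2)_m$, this gives
\[
 [u^c]g_m=(1-3c)\binom{1/2}{c}\frac{(c-\hf)_m(-\tfrac c2)_m(\tfrac{1-c}2)_m}{m!}.
\]
Multiply by $h_m(n)$ and sum over $m$. Formula \eqref{eq:PS} applies with $j=\lfloor c/2\rfloor$, $\{B,-j\}=\{-\frac c2,\frac{1-c}2\}$, $A=c-\hf$, $C=\hf+n$ and $D=\hf-n$. Thus
\[
 [u^{c-1}]q_n=(3c-1)\binom{1/2}{c}(1+n-c)_j\,(1-n-c)_j\,h_j(n),\qquad 1\le c\le 2n .
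\]
This equals $1$ for $c=1$ and is nonzero for $c=n$. For $n<c\le 2n$ we have $1+n-c\le0\le n-c+j$, so the factor $(1+n-c)_j$ vanishes.
\end{proof}

\begin{lemma}\label{lem:orth}
If $\varphi\in U_n$ and $\lambda(\varphi)=0$, then $\omega(q_n,\varphi)=0$.
\end{lemma}

\begin{proof}
We may take $\varphi=(u-2)u^{d-1}$ with $1\le d<n$. As $u-2=(x-1)(x+2)$, formula \eqref{eq:omega} gives $\omega(q_n,\varphi)=J_d(q_n)$, where
\[
 J_d(\psi)=\Res_{x=0}\ \psi\cdot(1+2x)\Bigl(\frac{1+x}{x^2}\Bigr)^{d}\,\frac{dx}{x}.
\]
The functional $J_d$ is defined on Laurent series and kills those that are $O(x^{2n})$. By \eqref{eq:q}, it is enough to show that it kills $1/u$ and every $g_m/u$.

First, $J_d(1/u)=[x^{2d+1}](1+2x)(1+x)^{d-1}=0$. For $g_m/u$, substitute $x=2t/(1-t)$. Then
\begin{gather*}
 u=\frac{2t(1+t)}{(1-t)^2},\qquad 1+u=\frac{1+3t^2}{(1-t)^2},\qquad 1-\frac u2=\frac{1-3t}{(1-t)^2},\\
 \frac{1+x}{x^2}=\frac{1-t^2}{4t^2},\qquad (1+2x)\frac{dx}{x}=\frac{(1+3t)\,dt}{t(1-t)^2}.
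\end{gather*}
So $J_d(g_m/u)$ is a constant times
\[
 \Res_{t=0}\ (1-9t^2)\,t^{2m-2d-2}\,(1-t^2)^{2m+d-1}\,(1+3t^2)^{-3m-1/2}\,dt .
\]
The function here is even in $t$, so the residue is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basis}]
By Lemma \ref{lem:degree}, $\delta_n$ has degree exactly $n$ in $u$, which proves the first claim.

Let $\varepsilon_n=\lambda(q_n)$ and $\sigma_n=\lambda(\delta_n)=\varepsilon_{n+1}-\varepsilon_n$. Take $n\ge1$ and $\varphi\in U_n$. Applying Lemma \ref{lem:orth} to $\varphi-\lambda(\varphi)$, and then \eqref{eq:omega}, we obtain
\begin{equation}\label{eq:reproduce}
 \omega(\varphi,q_n)=\lambda(\varphi)\,\omega(1,q_n)=\lambda(\varphi)(\varepsilon_n-1).
\end{equation}
The choice $\varphi=q_n$ shows that $\varepsilon_n\in\{0,1\}$. For $m<n$, take $\varphi=\delta_m$ and subtract \eqref{eq:reproduce} for $n$ from \eqref{eq:reproduce} for $n+1$. This gives $\omega(\delta_m,\delta_n)=\sigma_m\sigma_n$. Hence, on $U_N$,
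\[
 \lambda=\sum_n\sigma_n\eta_n,\qquad \omega=\sum_{m<n}\sigma_m\sigma_n\,\eta_m\eta_n .
\]
Now \eqref{eq:lambda-omega} and Lemma \ref{lem:exp} give $\Sigma=\prod_{n<N}(1+\sigma_n\eta_n)$. Since $\tp(\Sigma)=|\mathcal T_N|\ne0$, none of these $\sigma_n$ vanishes. Therefore $\varepsilon_0,\varepsilon_1,\dots$ alternates between $0$ and $1$, starting from $\varepsilon_0=0$, and $\sigma_n=(-1)^n$.
\end{proof}

\section{Product representation of nested-arch probabilities}\label{sec:product}
From now on $k$ is fixed. Let $\mathcal E$ be the exterior algebra over $\mathbb Q$ with generators $e_0,\dots,e_{2k-1}$. For a power series $\varphi$ in $x$, write $\bar\varphi=\sum_{r<2k}\xi_r(\varphi)e_r\in\mathcal E$, and define
\[
 \Omega_N=\prod_{n=0}^{N-1}(1+\bar\delta_n)\in\mathcal E .
\]

\begin{proposition}\label{prop:product}
There is a linear form $\Lambda$ on $\mathcal E$, independent of $N$ and with integer values on monomials, such that $\PC(F_k)=\Lambda(\Omega_N)$ for all $N\ge k$.
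\end{proposition}

\begin{proof}
For $X\in\bigwedge U_N^*$, let $L_N(X)=\tp(X\Sigma)/\tp(\Sigma)$. To count the families with no endpoint in $\{1,3,\dots,2k-1\}$, we delete the corresponding factors from $\Sigma$ in \eqref{eq:Sigma}. Since $(1-\xi_r)(1+\xi_r)=1$, this amounts to multiplying $\Sigma$ on the left by
\[
 Y=(1+\xi_0)(1+\xi_2)\cdots(1+\xi_{2k-2})\cdot(1-\xi_{2k-1})(1-\xi_{2k-2})\cdots(1-\xi_1)(1-\xi_0).
\]
So $\PC(F_k)=L_N(Y)$ by Corollary \ref{cor:holes}. Expand $Y$ in the monomials $\xi_{r_j}\cdots\xi_{r_1}$ with $r_1<\dots<r_j<2k$. The coefficients are integers that do not depend on $N$. It therefore suffices to prove that
\begin{equation}\label{eq:moments}
 L_N(\xi_{r_j}\cdots\xi_{r_1})=[e_{r_1}\cdots e_{r_j}]\,\Omega_N .
\end{equation}

Let $n_1<\dots<n_j<N$. By Proposition \ref{prop:basis}, the degree-$N$ component of $\eta_{n_j}\cdots\eta_{n_1}\Sigma$ is
\[
 \eta_{n_j}\cdots\eta_{n_1}\prod_{n\notin\{n_1,\dots,n_j\}}(-1)^n\eta_n .
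\]
Move $\eta_{n_1},\eta_{n_2},\dots$ in turn to their places in the product. Each $\eta_{n_a}$ passes exactly $n_a$ factors, and so acquires the missing sign $(-1)^{n_a}$. Thus $L_N(\eta_{n_j}\cdots\eta_{n_1})=1$. Substituting $\xi_r=\sum_n\xi_r(\delta_n)\eta_n$, we get
\[
 L_N(\xi_{r_j}\cdots\xi_{r_1})=\sum_{n_1<\dots<n_j<N}\det\bigl(\xi_{r_a}(\delta_{n_b})\bigr)_{1\le a,b\le j},
\]
which is the right-hand side of \eqref{eq:moments}.
\end{proof}

\section{Telescoping and rationality}\label{sec:telescope}

\subsection{Evaluation of the product}
\begin{proposition}\label{prop:telescope}
There is an element $W\in\mathcal E$ of degree two such that, for all $N\ge k$,
\begin{equation}\label{eq:Omega}
 \Omega_N=\exp(W)\Bigl(1+\sum_{m=0}^kh_m(N)\bar f_m\Bigr)\prod_{0\le l<m\le k}\Bigl(1+\frac{m-l}{m+l}\,h_l(N)h_m(N)\,\bar f_l\bar f_m\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Since $\delta_0+\dots+\delta_{n-1}=q_n$ and $\bar q_n\bar\delta_n=\bar q_n\bar q_{n+1}$, Lemma \ref{lem:exp} gives
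\[
 \Omega_N=(1+\bar q_N)\exp(W_N),\qquad W_N=\sum_{n=0}^{N-1}\bar q_n\bar q_{n+1}.
\]
For $n\ge k$ we have $\bar q_n=\sum_{m=0}^kh_m(n)\bar f_m$, by \eqref{eq:q} and because $\bar f_m=0$ for $m>k$.

With $y=n+\hf$, definition \eqref{eq:h} gives $h_m(n+1)=\frac{y-m}{y+m}\,h_m(n)$. Hence, for $0\le l<m$,
\[
 h_l(n)h_m(n+1)-h_m(n)h_l(n+1)=\frac{m-l}{m+l}\bigl(h_l(n+1)h_m(n+1)-h_l(n)h_m(n)\bigr),
\]
since both sides equal $\frac{2y(l-m)}{(y+l)(y+m)}h_l(n)h_m(n)$. In other words, $\bar q_n\bar q_{n+1}=V_{n+1}-V_n$ for $n\ge k$, where
\[
 V_n=\sum_{0\le l<m\le k}\frac{m-l}{m+l}\,h_l(n)h_m(n)\,\bar f_l\bar f_m .
\]
So $W:=W_N-V_N$ does not depend on $N\ge k$. The terms of $V_N$ commute and have square zero, so $\exp(V_N)$ is the product in \eqref{eq:Omega}.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{thm:cyl}]
In \eqref{eq:Omega}, the variable $N$ appears only through the elements $h_m(N)\bar f_m$ with $1\le m\le k$, and $\bar f_m\bar f_m=0$. Expanding, we see that $\Omega_N$ is a combination of the products $\prod_{m\in S}h_m(N)$, $S\subseteq\{1,\dots,k\}$, with coefficients in $\mathcal E$ that do not depend on $N\ge k$. Applying the form $\Lambda$ of Proposition \ref{prop:product} gives \eqref{eq:main}.
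\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
For $m\ge1$ we have $h_m(N)\to0$ as $N\to\infty$. By \eqref{eq:limit} and \eqref{eq:main}, $\PH(F_k)=c_{k,\emptyset}\in\mathbb Q$.
\end{proof}

\begin{remark}\label{rem:examples}
For $k\ge2$, the rotation used in Corollary \ref{cor:holes} gives $R_k(k)=\mathbb P_{\mathcal C_k}(F_k)=\mathbb P_{\mathcal C_k}(F_{k-1})=R_{k-1}(k)$, which is \cite[Conjecture 1.3]{ABC26}.

For $k=1,2$, Propositions \ref{prop:product} and \ref{prop:telescope} yield
\begin{align*}
 R_1(N)&=\frac18\Bigl(3+\frac{15}{4N^2-1}\Bigr),\\
 R_2(N)&=\frac1{2^{10}}\Bigl(59+\frac{1845}{4N^2-1}+\frac{31185}{(4N^2-1)(4N^2-9)}+\frac{51975}{(4N^2-1)^2(4N^2-9)}\Bigr).
\end{align*}
The limits agree with \cite[Table 1]{ABC26}, and the values $R_2(2)=\frac12$, $R_2(3)=\frac17$, $R_2(4)=\frac4{42}$ agree with direct path counts. Romik's conjectured denominator is quoted in \cite[Conjecture 2.4]{ABC26} with $j^2$ where \eqref{eq:denominator} has $(2j-1)^2$. The pole of $R_2$ at $N=\frac32$ shows that odd squares are needed.
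\end{remark}

\section{Further observations on dyadic rationality}\label{sec:dyadic}
We now prove Theorem \ref{thm:dyadic}. Fix an odd prime $p$. Call a rational number, or an element of $\mathcal E$, \emph{integral} if $p$ divides none of its denominators. The idea is to evaluate $W=W_N-V_N$ when $N$ is a large power of $p$. Here we do use the formula of Andrews \cite{And94}, and we also introduce a ratio of factorials:
\[
 |\mathcal T_N|=\prod_{i=0}^{N-1}\frac{(3i+1)!}{(N+i)!},\qquad \beta_m:=\frac{(6m)!\,m!}{(3m)!\,(2m)!^2}.
\]
The next lemma is an application of Legendre's formula $\ord_p(n!)=\sum_{j\ge1}\lfloor n/p^j\rfloor$. The valuations of $|\mathcal T_N|$ are studied in much greater detail in \cite{FS04}.

\begin{lemma}\label{lem:padic}
\textup{(i)} The numbers $\beta_m$ and $\frac{m-l}{m+l}\beta_l\beta_m$, for $0\le l<m$, are integral.

\textup{(ii)} If $N$ is a power of $p$, then $p$ does not divide $|\mathcal T_N|$.
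\end{lemma}

\begin{proof}
(i) We have $\ord_p\beta_m=\sum_{j\ge1}\Delta(m/p^j)$, where $\Delta(t)=\lfloor6t\rfloor+\lfloor t\rfloor-\lfloor3t\rfloor-2\lfloor2t\rfloor$. The function $\Delta$ has period $1$, and on $[0,1)$ it is the indicator of $[\frac16,\frac12)\cup[\frac56,1)$. So $\Delta\ge0$, and $\Delta(t)+\Delta(-t)=1$ for every non-integer $t$ with odd denominator. If $p^j$ divides $m+l$ but not $m-l$, then it does not divide $m$, and so $\Delta(m/p^j)+\Delta(l/p^j)=1$. There are at least $\ord_p(m+l)-\ord_p(m-l)$ such $j$.

(ii) We show that $\sum_{i<N}\bigl(\lfloor(3i+1)/p^j\rfloor-\lfloor(N+i)/p^j\rfloor\bigr)=0$ for each $j\ge1$. If $p^j>N$, then $p^j\ge3N$ and every term is zero. Otherwise $p^j$ divides $N$. The numbers $3i+1$ and the numbers $N+i$ have the same sum, so it is enough to compare their remainders modulo $p^j$. In both cases the mean remainder is $(p^j-1)/2$. Indeed, the remainders are equidistributed over all classes, except that for $p=3$ those of $3i+1$ are equidistributed over $1,4,\dots,p^j-2$.
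\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyadic}]
The constant in \eqref{eq:g} equals $16^{-m}\beta_m(\hf)_m^2$, and $(1+u)^{-1/2}$ has dyadic coefficients. So $\bar f_m$ is $\beta_m(\hf)_m^2$ times an integral element. By Lemma \ref{lem:padic}(i), the elements $\bar f_m$ and $\frac{m-l}{m+l}\bar f_l\bar f_m$ are integral.

Let $N>2k$ be a power of $p$. For $m\le k$, the number
\[
 (\hf)_m^2\,h_m(N)=\prod_{j=1}^m\frac{(2j-1)^2}{(2j-1)^2-4N^2}
\]
is integral, because $\ord_p(2j-1)<\ord_pN$. Hence $V_N$ is integral, again by Lemma \ref{lem:padic}(i). Next, $W_N$ is the degree-two component of $\Omega_N$. By \eqref{eq:moments}, its coefficients are integers divided by $|\mathcal T_N|$, so it is integral by Lemma \ref{lem:padic}(ii).

Thus $W=W_N-V_N$ is integral. Writing $W=\sum_{r<s}w_{rs}e_re_s$, we see that $\exp(W)=\prod_{r<s}(1+w_{rs}e_re_s)$ is integral too. Expanding \eqref{eq:Omega} and applying $\Lambda$ shows that every $c_{k,S}$ is integral. As $p$ was an arbitrary odd prime, $c_{k,S}\in\mathbb Z[1/2]$. The remaining claims follow from $\PH(F_k)=c_{k,\emptyset}$ and \eqref{eq:h}.
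\end{proof}

\end{document}
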